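\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbf P}
\def\OO{\mathcal O}
\def\cM{\mathcal M}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\mm{\overline{\mathcal M}}
\def\kk{\overline{\mathcal K}}
\def\sep{\delta_{\rm sep}}

\begin{document}

\title[Optimal inequalities for effective divisors on $\mm_g$]
{Optimal inequalities between the coefficients of effective divisors on $\mm_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we study how small the boundary coefficients of an effective
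divisor on $\mm_g$ can be. We first sharpen the inequalities of Farkas and Popa
\cite{FP}. We then prove a converse to their method: in a certain range, the only
constraints on the coefficient of $\delta_i$ are those visible on $\Delta_i$
itself. This shows that the sharpened inequalities are optimal, except possibly
for one constant. It also answers a question from \cite{FP} in the negative, in
every genus.

We work over $\CC$, with divisor classes on the moduli stacks. By an
\emph{interior divisor} we mean the closure
$$D\equiv a\lambda-b_0\delta_0-\cdots-b_{[g/2]}\delta_{[g/2]}$$
of a nonzero effective divisor on $\cM_g$. One has $a,b_0>0$ and $b_i\geq 0$, and
we put $b_i:=b_{g-i}$ for $g/2<i<g$. Theorem 1.1 of \cite{FP} asserts that
$b_1\geq 12b_0-a$, and that
\begin{equation}\label{fp}
b_i\geq (6i+18)b_0-(i+1)a
\end{equation}
for $2\leq i\leq 9$ and $i=11$. For $i=10$ its bound is
$b_{10}\geq (10.198\ldots)(7b_0-a)$, and it is asked in \cite[\S2]{FP} whether
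(\ref{fp}) holds in this case too.

\begin{theorem}\label{ineq}
Let $D$ be an interior divisor on $\mm_g$, and let $3\leq i\leq 11$ with $i<g$. Then
$$b_i\geq y_i(\sigma_ib_0-a),$$
with the following constants:
$$\begin{array}{c|ccccccccc}
i&3&4&5&6&7&8&9&10&11\\ \hline
\sigma_i&9&17/2&8&47/6&15/2&22/3&36/5&7&7\\
y_i&6&8&15&6&24&27&25&96/5&12
\end{array}$$
For $i=6$ one also has $b_6\geq 109b_0-14a$.
\end{theorem}

For $i=7,8,9$ this multiplies the right hand side of (\ref{fp}) by $3$, $3$ and
$5/2$. In these three cases equality holds for the $K3$ divisor
$\kk\equiv 7\lambda-\delta_0-5\delta_1-9\delta_2-12\delta_3-\cdots$ on $\mm_{10}$
(see \cite{CU} and \cite[Theorem 1.6]{FP}). For $i=3,5$ it holds for all
Brill--Noether divisors. The case $i=11$ is (\ref{fp}). The proof applies the
Hilbert--Mumford criterion to pointed curves on homogeneous varieties. In genus
$3$ and $4$ this computation is due to Jensen \cite{J1}, who also studied genus
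$5$ and $6$ in \cite{J2}, so the essentially new cases are $7\leq i\leq 10$.

All these inequalities come from restricting $D$ to $\Delta_i$. Let $\sep$ be the
sum of the separating boundary divisors of $\mm_{h,1}$. We call a rational triple
$(a,b_0,b)$ \emph{effective in genus $h$} if $a\lambda-b_0\delta_0+b\psi$ is
$\QQ$-effective on the complement of $\sep$. If $D$ is interior, then attaching a
general pointed curve shows that $(a,b_0,b_i)$ is effective both in genus $i$ and
in genus $g-i$. Our main result is the converse.

\begin{theorem}\label{main}
Let $4\leq i\leq g/2$, and let $s\geq 13/2$ and $0\leq u<1/2$ be real numbers. The
following are equivalent.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is an interior divisor on $\mm_g$ with
$a/b_0<s+\epsilon$ and $b_i/b_0<u+\epsilon$.
\item[(b)] For all rational $s'>s$ and $u'>u$, the triple $(s',1,u')$ is effective
in genus $i$ and in genus $g-i$.
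\end{enumerate}
\end{theorem}

Let $\mathbb E_{g,i}\subset\mathbb R^3$ be the closed cone spanned by the triples
$(a,b_0,b_i)$ of interior divisors on $\mm_g$.

\begin{corollary}\label{optimal}
Let $4\leq i\leq 11$ and $g\geq 2i$. Then $(\sigma_i,1,0)\in\mathbb E_{g,i}$. If
$i\neq 10$, the inequality $b_i\geq y_i(\sigma_ib_0-a)$ defines a two-dimensional
face of $\mathbb E_{g,i}$. Thus in no genus $g\geq 2i$ can one increase $\sigma_i$
or, for $i\neq 10$, the constant $y_i$.
\end{corollary}

\begin{corollary}\label{answer}
For every $g\geq 20$ there is an irreducible interior divisor on $\mm_g$ with
$$b_{10}<78b_0-11a.$$
On the other hand, $b_{10}\geq 78b_0-11a$ holds whenever
$a/b_0\leq 282/41=6.878\ldots$
\end{corollary}

To prove Theorem \ref{main} we extend sections from $\Delta_i$ to $\mm_g$ in two
steps. In \S3 we extend them to the infinitesimal neighbourhoods of $\Delta_i$,
using the action of the Virasoro algebra on the Hodge bundle. The model for this
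step is the decomposition into primaries and descendants in conformal field theory
\cite{BPZ}; sewing has also been applied to Teichm\"uller modular forms in
\cite{CC}. In \S4 we lift sections from a thickened divisor by running a minimal
model program. The discrepancy argument used there is familiar from special
termination and from the extension theorem of de Fernex and Hacon \cite{dFH}. The
two steps are combined in \S5, and the corollaries are proved in \S6.

The bounds $13/2$ and $1/2$ come from the class
$K_{\mm_g}+\delta_i=13\lambda-2\delta+\delta_i$, and we have not been able to remove
them. Bakker and Grushevsky \cite{BG} have shown that the slope of $\mm_g$ tends to
$0$. Hence in large genus Theorem \ref{main} does not reach the divisors of nearly
minimal slope, and Conjecture 1.5 of \cite{FP} is not settled here. We also do not
know the best value of $y_{10}$.

\section{Inequalities from homogeneous varieties}

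Theorem \ref{ineq} follows from the corresponding statement for pointed curves.

\begin{proposition}\label{pointed}
If $(a,b_0,b)$ is effective in genus $i$, where $3\leq i\leq 11$, then
$b\geq y_i(\sigma_ib_0-a)$. If $i=6$, then also $b\geq 109b_0-14a$.
\end{proposition}

For $i=11$ one intersects with a pencil on a $K3$ surface, marked by a base point,
as in \cite[\S2]{FP}. For $i\leq 10$ we use the homogeneous varieties $V=G/P$, with
$G$ semisimple, in the following table. Exponents denote repetitions, and the last
four columns are explained below.
{\small
$$\begin{array}{c|c|c|c|c|c|c|c}
i&V&d_j&(\alpha_j,\beta_j)&\text{grading}&\mu&r&w_j\\ \hline
3&\PP^2&4&(3,27)&1,1,1&1&2&2\\
4&\PP^1\times\PP^1&3&(4,34)&1,2,1&1&1&1\\
5&\PP^4&2^3&(5,40)&1,1,1,1,1&2&4&2,3,4\\
6&G(2,5)&1^4,2&(7,54)^4,(6,47)&1,6,3&6/5&1&1^5\\
7&OG(5,10)&1^9&(8,60)&2,4,4,4,2&2&3&0,1^3,2^3,3^2\\
8&G(2,6)&1^7&(9,66)&1,4,5,4,1&2&2&1^3,2^4\\
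9&LG(3,6)&1^5&(10,72)&1,6,6,1&3/2&1&1^5\\
10&G_2/P\subset\PP^{13}&1^4&(11,78)&1,4,4,4,1&2&1&1^4
\end{array}$$}

Put $R_d=H^0(V,\OO(d))$. General forms $F_j\in R_{d_j}$ cut out a canonical curve
$C$ of genus $i$. This curve is general in $\cM_i$ for $i\leq 9$, and general in
$\kk$ for $i=10$ (see \cite{Mu1}). Varying only $F_j$ gives a Lefschetz pencil on a
surface $\Sigma_j$, on which $\lambda$ and $\delta_0$ have degrees
$$\alpha_j=\chi(\OO_{\Sigma_j})+i-1,\qquad
\beta_j=\chi_{\rm top}(\Sigma_j)+C^2+4(i-1).$$
Its members are irreducible, because their dualizing sheaves have no base points.

Let $f$ be a section of $a\lambda-b_0\delta_0+b\psi$ on $\mm_{i,1}\setminus\sep$.
Consider the smooth variety
$$I=\{((F_j),p):F_j(p)=0\mbox{ for all }j\}\subset\prod_j\PP(R_{d_j})\times V.$$
The moduli map from $I$ to $\mm_{i,1}\setminus\sep$ is defined outside codimension
two. Indeed, a divisor along which it is undefined would be $G$-invariant. It would
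therefore meet a general line in one of the factors of a fibre of $I\to V$, and
these lines are the pencils above.

Let $H_j$ and $H$ be the hyperplane classes of $\PP(R_{d_j})$ and $V$. On $I$ we
have $\lambda=\sum\alpha_jH_j$ and $\delta_0=\sum\beta_jH_j$, and adjunction gives
$\psi=H+\sum H_j$. As $G$ has no characters, $f$ becomes a $G$-invariant function of
the $F_j$ and of a vector $v$ lifting $p$. It is homogeneous of degree $b$ in $v$,
and of degree
$$e_j=\alpha_ja-\beta_jb_0+b$$
in $F_j$. If it is nonzero, then $e_j\geq 0$.

A rational one-parameter subgroup of $G$ defines a grading of $R_1$, and hence of
each $R_d$. We shift it so that the lowest weight of $R_1$ is $0$, and we let $\mu$
be the mean weight of $R_1$. The subgroup then acts on a form of degree $d$ and
weight $w$ by $t^{w-d\mu}$. Write $R_d^{\geq w}$ for the span of the forms of weight
at least $w$.

\begin{lemma}\label{weights}
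Suppose that $f((F_j),v)\neq0$, that $R_1^{\geq1}$ vanishes at $p$, and that
$F_j\in R_{d_j}^{\geq w_j}$. If the weights are integers, then
$b\mu\leq\sum_je_j(d_j\mu-w_j)$.
\end{lemma}

\begin{proof}
The subgroup multiplies $v$ by $t^{\mu}$. It sends $F_j$ to $t^{w_j-d_j\mu}$ times a
form which has a limit as $t\to0$. By invariance,
$f((F_j),v)=O\bigl(t^{b\mu-\sum e_j(d_j\mu-w_j)}\bigr)$, so the exponent is not
positive.
\end{proof}

\begin{lemma}\label{table}
For a general point $(C,p)$ of $I$, one can choose the subgroup and the equations
$F_j$ of $C$ as follows. The weights $0,1,2,\ldots$ occur in $R_1$ with the
multiplicities in the column ``grading'', the space $R_1^{\geq 1}$ vanishes at $p$,
and $F_j\in R_{d_j}^{\geq w_j}$ with $w_j$ as in the table.
\end{lemma}

\begin{proof}
We first find a grading of the stated type such that, for every $w\leq r$, the space
$R_1^{\geq w}$ vanishes on $C$ to order at least $w$ at $p$. When $r=1$, we take the
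grading defined by the parabolic subgroup fixing $p$. For $i=3,5$, we take
coordinates adapted to the osculating flag.

For $i=7,8$, a standard chart centred at $p$ describes $C$ by a matrix
$M=zM_1+z^2M_2+\cdots$, where $z$ is a local parameter. If $i=8$, then $M$ has size
$4\times2$ and $R_1$ is spanned by its minors. After row operations, two rows of
$M_1$ vanish. We give weight $2$ to the entries in these rows and weight $1$ to the
others.

If $i=7$, then $M$ is a skew form on $\CC^5$ and $R_1$ is spanned by its Pfaffians.
Choose $0\neq x_5\in\ker M_1$. The kernel of $M_2(x_5,\cdot)$ on $\CC^5/\CC x_5$ has
dimension at least $3$, so it contains an $M_1$-isotropic plane
$\langle x_3,x_4\rangle$. Complete to a basis $x_1,\ldots,x_5$, and give
$M(x_k,x_l)$ the weight $c_k+c_l$, where $(c_1,\ldots,c_5)=(0,0,1,1,2)$. In both
cases each entry vanishes to order at least its weight, and hence so does each minor
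or Pfaffian.

If $r=1$ we are done. Otherwise all the $d_j$ have the same value $d$. For $w\leq r$
the restriction map $R_d/R_d^{\geq w}\to H^0(\OO_{wp}(d))$ is well defined. It is
surjective since $p$ is not a Weierstrass point, and it kills the $F_j$. Choose a
basis of the span of the $F_j$ which is adapted to the filtration. At most
$\dim(R_d/R_d^{\geq w})-w$ of its members lie outside $R_d^{\geq w}$, and this gives
the listed $w_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointed}]
After scaling the triple, we have a section $f\neq 0$. For $i=3,4,5,7,8,9$ all the
$e_j$ have the same value $e$, and the two lemmas give respectively
$$b\leq2e,\quad b\leq2e,\quad 2b\leq3e,\quad 2b\leq3e,\quad 2b\leq3e,\quad 3b\leq5e.$$
These are the stated inequalities. For $i=6$ the two assertions are $e_5\geq0$ and
$6b\leq4e_1+7e_5$.

Let $i=10$, and put $x=7b_0-a$. Dividing $f$ by an equation of the pullback of $\kk$,
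or of $\Delta_0$, preserves $b$ and does not decrease $x$. So we may assume that $f$
vanishes along neither. The lemmas then give $2b\leq4e$, that is,
\begin{equation}\label{ten}
b\geq22x+2b_0.
\end{equation}
Let $E$ be the closure of the divisor of $f$, and let $-c$ be its coefficient along
the divisor of unmarked elliptic tails. Pencils of plane cubics sweep out that
divisor, so $c\geq12b_0-a=5b_0+x$. The curves obtained by gluing a moving point to a
fixed point on a pointed curve of genus $9$ sweep out $\Delta_0$, so
$18b_0+b-c\geq0$. Hence $13b_0\geq x-b$, and (\ref{ten}) yields $15b\geq288x$.
\end{proof}

\section{Extension to the formal neighbourhood of $\Delta_i$}

Let $g=i+j$ and $\cS=\mm_{i,1}\times\mm_{j,1}$, with cotangent line bundles
$\psi_1,\psi_2$. \'Etale locally, the gluing map identifies $\cS$ with a smooth
branch $\{q=0\}$ of $\Delta_i$. The thickenings $\{q^{n+1}=0\}$ glue to a stack
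$\cS_n$ with the same \'etale site as $\cS$. On $\cS_n$ we consider
$\cL=\lambda^{\otimes a}(-B)$. Here $B$ is a sum of the \emph{other} branches of the
boundary, with one multiplicity for nonseparating nodes and another for separating
nodes. Then
$$q^m\cL/q^{m+1}\cL=\cL|_{\cS}\otimes(\psi_1\otimes\psi_2)^{\otimes m}
\qquad(0\leq m\leq n).$$

\begin{proposition}\label{formal}
If $a\geq26$ and $1\leq\ell\leq n$, then every global section of
$q^\ell\cL/q^{\ell+1}\cL$ lifts to a global section of $q^\ell\cL$ on $\cS_n$.
\end{proposition}

We need a fact about modules over the Virasoro algebra, whose generators we denote by
$L_k$. A vector is \emph{primary} if it is killed by all $L_k$ with $k>0$.

\begin{lemma}\label{projector}
Let $M=\bigoplus_{m\in\mathbb Z}M_m$ be a Virasoro module of integral central charge
$c>50$, with $L_0=m$ on $M_m$. Assume that the subalgebra spanned by the $L_k$ with
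$k>0$ acts locally finitely. Then for $m\geq2$,
$$M_m=\{\mbox{primary vectors in }M_m\}\oplus\sum_{k>0}L_{-k}M_{m-k}.$$
\end{lemma}

\begin{proof}
Write $c=13+6(t+t^{-1})$ with $t>1$, and for integers $r,r'\geq1$ put
$$h_{r,r'}=\frac{(1-r^2)t}{4}+\frac{1-r'^2}{4t}+\frac{1-rr'}{2}.$$
We use the following consequence of the Kac determinant formula and the linkage
principle of Feigin and Fuchs (see \cite{IK}). If $m$ is not of the form $h_{r,r'}$
or $h_{r,r'}+rr'$, then the simple module $L(c,m)$ is alone in its block of the
category $\OO$.

A rational root of $6t^2-(c-13)t+6$ is at most $6$, which forces $c\leq50$. So $t$ is
irrational, and $h_{r,r'}$ is rational only when $r=r'$. In that case
$$h_{r,r}<h_{r,r}+r^2=1-\tfrac14(r^2-1)(t+t^{-1}-2)\leq1.$$
Thus the criterion applies to every integer $m\geq2$.

We may assume that $M$ is finitely generated, and hence lies in $\OO$. Then
$M=M'\oplus M''$, where all simple subquotients of $M'$, and none of $M''$, are
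isomorphic to $L(c,m)$. The module $M'$ has no weights below $m$, so the assertion
holds for it. No quotient of $M''$ has a nonzero primary vector of weight $m$. We
apply this to $M''$ itself and to its quotient by the submodule generated by the
weights below $m$. It shows that $M''_m$ contains no nonzero primary vector and
equals $\sum_{k>0}L_{-k}M''_{m-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
Let $\tau:\widehat\cS\to\cS$ be the torsor of formal coordinates $z,w$ at the marked
points of the two curves $(C_1,p_1)$ and $(C_2,p_2)$. By Virasoro uniformization
(\cite{BS}; see \cite{DGT} for stable curves), two commuting Virasoro algebras act on
$\tau^*\lambda^{\otimes a}$ with central charge $2a$. They act by first order
differential operators whose symbols are tangent to the boundary, and the $L_k$ with
$k\geq0$ act by changes of coordinate.\footnote{In \cite{DGT} every component is
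assumed to carry a marked point. This can be arranged locally by adding auxiliary
points, and the operators at $p_1,p_2$ commute with forgetting them.}

Hence both algebras act on the sheaf $M=\tau_*\tau^*(\cL|_\cS)$, and Lemma
\ref{projector} applies to its sections over affine \'etale opens. The sections of
weight $(m,m)$ which are primary for both actions are exactly the sections of
$q^m\cL/q^{m+1}\cL$. For $m\geq2$, the projections given by the lemma for the two
actions commute. Their product is a $\CC$-linear projection of sheaves
$$\Pi_m:M_{m,m}\longrightarrow q^m\cL/q^{m+1}\cL .$$

Sewing by $zw=q$ defines a morphism
$\widehat\cS\times{\rm Spec}\,\CC[q]/(q^{n+1})\to\cS_n$. It is invariant under the
torus which rescales $z$ and $w$, and $q$ accordingly. We claim that the pullback of
$\cL$ is equivariantly isomorphic to the constant extension of $\tau^*(\cL|_\cS)$, by
an isomorphism which is the identity modulo $q$.

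Sewing does not affect the other nodes, so it suffices to consider $\lambda$. A
section of the dualizing sheaf of the sewn curve is a pair of forms in
$\bigoplus_\nu H^0(\omega_{C_\nu}((n+1)p_\nu))$, with expansions
$\sum\xi_kz^k\,dz/z$ and $\sum\xi'_kw^k\,dw/w$, such that
$$\xi_{-k}+q^k\xi'_k=0,\qquad \xi'_{-k}+q^k\xi_k=0\qquad(1\leq k\leq n).$$
(The residues $\xi_0,\xi_0'$ vanish automatically.) These $2n$ conditions are
independent modulo $q$. So the Hodge bundle is the kernel of an equivariant
surjection between two vector bundles which do not depend on $q$. Taking determinants
proves the claim.

A local section $F$ of $\cL$ therefore has an expansion $\sum F_mq^m$ with
$F_m\in M_{m,m}$. If $F\in q^m\cL$, then the earlier coefficients vanish, and $F_m$ is
the class of $F$ in $q^m\cL/q^{m+1}\cL$. It follows that
$$q^\ell\cL\longrightarrow\bigoplus_{m=\ell}^nq^m\cL/q^{m+1}\cL,\qquad
F\mapsto(F_\ell,\Pi_{\ell+1}F_{\ell+1},\ldots,\Pi_nF_n)$$
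induces the identity on graded pieces. It is thus an isomorphism of sheaves of vector
spaces, and we conclude by taking global sections.
\end{proof}

\section{Lifting sections from a thickened divisor}

We use the terminology of \cite{KM}. In particular, $a(E;Y,\Delta)$ denotes a
discrepancy.

\begin{proposition}\label{lift}
Let $(Y,S+A)$ be a projective $\QQ$-factorial plt pair, where
$S=\lfloor S+A\rfloor$ is prime, and put $N=K_Y+S+A$. Assume the following.
\begin{enumerate}
\item[(i)] $A$ is $\QQ$-linearly equivalent to the sum of an ample $\QQ$-divisor and
an effective one not containing $S$.
\item[(ii)] $Y$ is smooth at the generic point of every prime divisor of $S$. For every
divisor $E\neq S$ over $Y$ with centre in $S$, there is an effective $A^E\sim_\QQ A$,
not containing $S$, with $a(E;Y,S+A^E)\geq0$.
\item[(iii)] $N$ and $N|_S$ are big.
\end{enumerate}
Let $k\geq2$ be such that $kN$ is integral, and let $m\geq0$. Let $\varphi$ be a
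section of $\OO(kN+mS)/\OO(kN-S)$, defined outside a subset of codimension two in $S$
and not vanishing identically on $S$. Then $\varphi$ lifts to $H^0(Y,kN+mS)$.
\end{proposition}

\begin{proof}
By (i), $S+A$ is $\QQ$-linearly equivalent to a big klt boundary. By
\cite[Corollary 1.4.2]{BCHM} there is a sequence of $N$-negative flips and divisorial
contractions
$$Y=Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_r$$
such that $N_r$ is nef and big. Subscripts denote pushforwards. The pairs
$(Y_l,S_l+A_l)$ are $\QQ$-factorial and plt.

\emph{Step 1. The divisor $S$ is not contracted, and $Y_l\dashrightarrow Y$ is an
isomorphism at the generic point of every prime divisor $P\subset S_l$.}

Suppose that $S$ survives on $Y_l$, so that $S_l$ is normal. Take a common resolution
of $Y$ and $Y_l$ on which the strict transform of $S$ is smooth. Blow up the divisor
of this strict transform which dominates $P$, and let $E$ be the exceptional divisor.
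Its centre on $Y$ lies in $S$. The number $-a(E;Y_l,S_l+A^E_l)$ is the coefficient of
$P$ in the different of $A^E_l$ on $S_l$, which is effective. Hence
$$a(E;Y_l,S_l+A^E_l)\leq0\leq a(E;Y,S+A^E).$$
Discrepancies do not decrease in the program, and they increase at any step which is
not an isomorphism at the generic point of the centre \cite[Lemma 3.38]{KM}. This
proves the assertion about $P$.

Consequently $N_l|_{S_l}$ is the pushforward of $N|_S$, and so it is big. Thus $S_l$
is not covered by $N_l$-negative curves, and it survives the next step.

\emph{Step 2. Lifting on $Y_r$.}

The sheaves $\OO(kN_r+mS_r)$ and $\OO(kN_r-S_r)$ are Cohen--Macaulay by
\cite[Corollary 5.25]{KM}. So their quotient is a Cohen--Macaulay sheaf with support
$S_r$. By Step 1, $\varphi$ defines a section of this quotient in codimension one, and
therefore everywhere. Now $(Y_r,A_r)$ is klt and
$$kN_r-S_r=K_{Y_r}+A_r+(k-1)N_r.$$
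Kawamata--Viehweg vanishing gives $H^1(Y_r,kN_r-S_r)=0$. Hence $\varphi$ lifts to some
$F\in H^0(Y_r,kN_r+mS_r)$.

\emph{Step 3. The section $F$ is regular on every $Y_l$.}

We use descending induction. There is nothing to check for a flip. Suppose that
$Y_l\to Y_{l+1}$ contracts a divisor $G$, and that $F$ has a pole of order $\nu>0$
along $G$. Then $F$ defines an effective divisor $Z\sim kN_l+mS_l+\nu G$ which does not
contain $G$.

At the generic point of a component of $G\cap S_l$, the variety $Y_l$ is smooth and
$\varphi$ is regular, by Step 1. Let $\gamma$ and $q$ be equations of $G$ and $S_l$
there. The equation $\gamma^\nu F$ of $Z$ is congruent to $\gamma^\nu\varphi$ modulo
$q^{m+1}$, so it lies in $(\gamma,q^{m+1})$. Therefore $Z-(m+1)S_l$ restricts to an
effective divisor on the normalization of $G$. For a general contracted curve
$C\subset G$ we obtain
$$0\leq kN_l\cdot C-S_l\cdot C+\nu\,G\cdot C.$$
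This is impossible, since $N_l\cdot C<0$, $S_l\cdot C\geq0$ and $G\cdot C<0$.
\end{proof}

\section{Divisors with small coefficient $b_i$}

\subsection*{\bf Two preliminary lemmas}
For $h\geq4$ we fix an interior divisor $D_h$ on $\mm_h$ and write $t_h$ for its ratio
$a/b_0$.
\begin{itemize}
\item If $h+1$ is composite, $D_h$ is a Brill--Noether divisor \cite{EH}, and
$t_h=6+12/(h+1)$.
\item $D_{10}=\kk$, and $t_{10}=7$.
\item $D_{12}$ is the divisor of Farkas and Verra \cite{FV}, and $t_{12}=4415/642$.
\item For the remaining $h=2k-2$, $D_h$ is the Petri divisor \cite{EH}, and
$t_h=6+(7k-6)/(k^2-k)$.
\end{itemize}
All these divisors satisfy $b_l\geq2b_0$ for $l\geq1$, by the formulas in \cite{EH}
and, for $h=10,12$, by \cite[Theorem 1.1]{FP}. We have $t_h=\sigma_h$ for $h\leq11$,
and
\begin{equation}\label{slopes}
t_h<6.9\ \ (h\geq12),\qquad t_h\leq27/4\ \ (h\geq18),\qquad t_h\leq13/2\ \ (h\geq23).
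\end{equation}
Recall also that $\lambda$ is big on $\mm_h$ and that $\psi$ is big on $\mm_{h,1}$.

\begin{lemma}\label{automatic}
Let $(s,1,u)$ be effective in genus $h\geq4$, with $s\geq13/2$ and $0\leq u\leq1/2$.
Then $s\lambda-\delta_0+u\psi-2\sep$ is $\QQ$-effective on $\mm_{h,1}$. Moreover
$t_g\leq s$ for all $g\geq2h$.
\end{lemma}

\begin{proof}
If $s\geq t_h$, the first assertion follows by pulling back $D_h$. So let $s<t_h$, which
forces $h\leq22$. Let $E$ be the closure of an effective $\QQ$-divisor representing the
triple. Fix a separating boundary divisor $\Delta$, whose smaller side has genus
$l\leq h/2\leq11$, and let $-c$ be the coefficient of $\Delta$ in the class of $E$. We
must show that $c\geq2$.

We vary the side of genus $l$ in a pencil, using base points for its one or two special
points. The pencil and the degrees $(\alpha,\beta)$ of $(\lambda,\delta_0)$ on it are as
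follows.
\begin{itemize}
\item For $l=1$, plane cubics, with degrees $(1,12)$.
\item For $l=2$, curves of type $(2,3)$ on a quadric, with degrees $(2,20)$.
\item For $l\geq3$ and $l\neq10$, a pencil on a general $K3$ surface, with degrees
$(l+1,6l+18)$.
\item For $l=10$, the pencil of genus $9$ with two further base points identified, with
degrees $(10,70)$.
\end{itemize}
In the first three cases the pencils sweep out $\mm_{l,2}$ (see \cite{Mu1}, \cite{Mu2}).
In the last case they sweep out $\Delta_0$ and have positive degree on it. So they meet
every effective divisor nonnegatively. Since $E$ does not contain $\Delta$, we get
$c\geq\beta-s\alpha-u$.

It remains to check that $\beta-t_h\alpha\geq5/2$. This follows from $t_h\leq17/2$ when
$l\leq2$, from $t_h\leq47/6$ when $l=3,4$, from $t_h\leq7$ when $5\leq l\leq8$, and from
$t_h\leq27/4$ when $l\geq9$.

The second assertion is clear for $g\geq23$. Otherwise $h\leq11$, and Proposition
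\ref{pointed} gives $s\geq\sigma_h-1/12>6.9$. This settles $g\geq12$. If
$8\leq g\leq11$, then $h\leq5$ and $t_g\leq22/3<8-1/12\leq s$.
\end{proof}

Let $\gamma$ be an automorphism of order $n$ of a point of a smooth stack, and let
$\zeta$ be a primitive $n$-th root of unity. If $\gamma$ has eigenvalues $\zeta^{c_l}$
on the cotangent space, with $0\leq c_l<n$, its \emph{age} is $\sum c_l/n$.

Harris and Mumford \cite[Theorem 2]{HM} classified the nontrivial automorphisms of age
less than $1$ on $\mm_h$, for $h\geq4$ and any $\zeta$. Each is the identity outside one
(possibly nodal) elliptic tail, and has order $2$, $4$ or $6$. The corresponding ages are
$1/2$, $3/4$ and $1/2$, and the smoothing parameter of the tail is multiplied by a
primitive $n$-th root of unity.

\begin{lemma}\label{age}
Let $4\leq i\leq g/2$. The same classification holds for the automorphisms of points of
the normalization of $\Delta_i$, the tail being an elliptic tail of the curve of genus
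$g$.
\end{lemma}

\begin{proof}
If $\gamma$ exchanges the two sides, its eigenvalues come in pairs $\pm\varepsilon$, and
its age is at least $(3i-2)/2$. Otherwise its age is the sum of the ages on the two
pointed curves.

Forgetting a marked point is injective on automorphisms. It does not increase the age,
since it is locally either a projection or of the form $t=xy$. So if the age of
$\gamma\neq1$ is less than $1$, then $\gamma$ is trivial on one side, and on the other
side it induces one of the automorphisms above.

Suppose that the marked point lies on the tail, away from the attaching node. It is then
a second fixed point on the tail, so $n=2$ or $4$. It contributes at least $1/n$, which
raises the age to at least $1$. Hence the tail is unmarked.
\end{proof}

\subsection*{\bf A birational model}
Fix $4\leq i\leq g/2$. Blow up the ideal $\mathcal I_{\Delta_i}+\mathcal J^2$ on the
stack $\mm_g$, where $\mathcal J$ is the ideal of the singular locus of $\Delta_i$.
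Locally $\Delta_i=\{x_1\cdots x_\nu=0\}$. The strict transform of $\{x_1=0\}$ lies in the
chart on which $(x_2\cdots x_\nu)^2$ generates the ideal, and this is the smooth chart
\begin{equation}\label{chart}
x_1=x\,x_2\cdots x_\nu ,
\end{equation}
with new coordinate $x$. So the strict transform $\widetilde S=\{x=0\}$ of $\Delta_i$ is
its normalization. Functorial resolution of the remaining singularities, which are
disjoint from $\widetilde S$, gives a smooth stack $\cX$.

Next consider the morphism from $\mm_g$ to the smooth stack of pseudostable curves. It
replaces elliptic tails by cusps, contracts $\Delta_1$, and is an isomorphism elsewhere.
Its target has a projective coarse space \cite{HH}. It does not affect the nodes of type
$i$, and our construction is locally pulled back from the space with coordinates
$x_1,\ldots,x_\nu$. The same construction on pseudostable curves therefore gives a smooth
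stack $\cY$, together with a morphism $T:\cX\to\cY$ which contracts $\Delta_1$ and is an
isomorphism elsewhere.

Let $Y$ be the coarse space of $\cY$, and let $S\subset Y$ be the image of
$\widetilde S$. Then $Y$ is projective and $\QQ$-factorial. The map $\cY\to Y$ is an
isomorphism in codimension one, since the general curve in each stratum of $\Delta_i$ has
no automorphisms. The divisors of elliptic tails in $\widetilde S$ are contracted in $S$.
By Lemma \ref{age}, all other prime divisors of $\widetilde S$ have trivial generic
stabilizer. Hence $\cX\to Y$ is an isomorphism over the generic point of every prime
divisor of $S$.

Let $s$ and $\eta$ be rational, with $13/2<s<9$ and $0<11\eta<2s-13$. The class
$$A_0=(2s-13)\lambda-\eta\delta$$
is ample on $\mm_g$ \cite{CH}. We represent its pullback to $\cX$ by a general member of
a free multiple, divided by that multiple, and we put $A=T_*A_0$.

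\begin{lemma}\label{model}
The pair $(Y,S+A)$ is plt, and it satisfies conditions {\rm(i)} and {\rm(ii)} of
Proposition \ref{lift}.
\end{lemma}

\begin{proof}
Intersecting with a pencil of elliptic tails gives
$$T^*(K_Y+S+A)=K_\cX+\widetilde S+A_0-e\delta_1,\qquad e=22+11\eta-2s>3.$$
So the pair is plt. Condition (i) holds because $A_0$ is ample on $\mm_g$, and
$\cX\to\mm_g$ is an isomorphism at the generic point of $\widetilde S$.

For (ii), let $E\neq S$ have centre in $S$, and choose $A_0$ so that it does not contain
the centre of $E$ on $\cX$. Take a smooth chart of $\cX$ on which the stabilizer acts
linearly, and a divisor $E'$ over this chart lying above $E$. Its inertia group is
generated by an element $\gamma$ of order $n$, acting on a uniformizer by a primitive
root $\zeta$. The log discrepancy of $E$ is $1/n$ times that of $E'$. We must show that
it is at least $1$.

If $n=1$, this holds because $\widetilde S$ is smooth. Let $n>1$. An eigenfunction with
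eigenvalue $\zeta^c$, where $0\leq c<n$, vanishes to order at least $c$ along $E'$. Choose
eigencoordinates, one of which defines $\widetilde S$. The log discrepancy of $E'$ with
respect to $\widetilde S$ is at least the sum of the orders of the other coordinates.
Hence
$$1+a(E;Y,S+A)\geq{\rm age}\bigl(\gamma|_{\widetilde S}\bigr)
+\frac en\,{\rm ord}_{E'}(\delta_1).$$
If the age is less than $1$, Lemma \ref{age} shows that the right hand side is at least
$1/2+e/6>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) follows by restricting to $\Delta_i$, since $\lambda$
and $\psi$ are $\QQ$-effective.

Assume (b), and put $j=g-i$. The triple $(17/2,1,0)$ is effective in every genus
$h\geq4$, so we may suppose that $s\leq17/2$. Choose rational numbers with
$$s<s_0<s_1<\min(s+\epsilon,9),\qquad u<u_0<\min(u+\epsilon,1/2).$$
By Lemma \ref{automatic} we have $t_g\leq s_0$, and the class
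$$\Gamma=s_0\lambda-\delta_0+u_0\psi-2\sep$$
is $\QQ$-effective on $\mm_{i,1}$ and on $\mm_{j,1}$. Take
$A_0=(2s_1-13)\lambda-\eta\delta$, with $\eta>0$ so small that Lemma \ref{model} applies
and $(2+\eta)s_0<2s_1$. Put $N=K_Y+S+A$.

We first verify condition (iii) of Proposition \ref{lift}. The class
$K_{\mm_g}+A_0=2s_1\lambda-(2+\eta)\delta$ is the sum of a multiple of $D_g$, an effective
boundary class and a positive multiple of $\lambda$. So it is big, and hence so is $N$.

The class $N|_S$ is the pushforward of $K_{\widetilde S}+A_0$. On
$\cS=\mm_{i,1}\times\mm_{j,1}$, the latter is the sum over the two factors of
$$2s_1\lambda-(2+\eta)(\delta_0+\sep)+(1+\eta)\psi .$$
Subtracting $(2+\eta)\Gamma$ leaves a positive combination of $\lambda$, $\psi$ and
$\sep$. So $N|_S$ is big.

Now let $k$ be large and divisible, and put
$$a=2s_1k,\qquad b=(2+\eta)k,\qquad \ell=u_0b,\qquad m=b-k-\ell.$$
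Then $a\geq26$, $\ell\geq1$ and $0\leq m\leq b$. Since $a>s_0b$, the class
$a\lambda-b\delta_0+\ell\psi-2b\sep$ has a nonzero section on each factor of $\cS$. By
Proposition \ref{formal}, the product of these two sections extends to a section $\varphi$
of $\lambda^{\otimes a}$ on $\cS_n$, with $n$ as large as we like. It vanishes to order
exactly $\ell$ along the distinguished branch of $\Delta_i$. It vanishes to order at least
$b$ along the nonseparating branches of the boundary, and at least $2b$ along the other
separating branches.

If $i=j$, we multiply $\varphi$ by its image under the involution of $\cS_n$, and we double
$k$. In all cases $\varphi$ then defines a section on a thickening of $\widetilde S$.

In the chart (\ref{chart}), $K_\cX+\widetilde S$ is the pullback of $K_{\mm_g}+\{x_1=0\}$.
So a local section of $\lambda^{\otimes a}$ gives a section of
$k(K_\cX+\widetilde S+A_0)+m\widetilde S$ as soon as it vanishes to order $\ell$ along
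$x_1=0$, to order $b+m$ along each of $x_2=0,\ldots,x_\nu=0$, and to order $b$ along the
rest of the boundary. These conditions hold for $\varphi$. Hence $\varphi$ defines a section
of $\OO(kN+mS)/\OO(kN-S)$ outside a subset of codimension two in $S$, and it does not vanish
identically on $S$.

By Proposition \ref{lift}, $\varphi$ lifts to $Y$. The lift is a section of
$\lambda^{\otimes a}$ on $\cM_g$, which vanishes to order at least $b$ along $\Delta_0$ and
to order exactly $\ell$ along $\Delta_i$. The closure of its zero divisor has $b_0\geq b$
and $b_i=\ell$. Thus $a/b_0<s_1$ and $b_i/b_0\leq u_0$, which proves (a).
\end{proof}

\section{Applications}

\subsection*{\bf Optimality of the constants}

\begin{lemma}\label{equality}
For $4\leq i\leq11$ and $i\neq10$, there is a triple $(a,b_0,b)$, effective in genus $i$,
with $b=y_i(\sigma_ib_0-a)>0$.
\end{lemma}

\begin{proof}
For $i=4$ and $i=5$, pulling back $D_5$ and $D_7$ gives $(8,1,4)$ and $(15,2,15)$. For
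$i=7,8,9$, pulling back $\kk$ gives $(7,1,12)$, $(7,1,9)$ and $(7,1,5)$.

A general curve $C$ of genus $6$ lies on a unique quintic del Pezzo surface $\Sigma$. A
general curve of genus $11$ lies on a unique $K3$ surface $\Sigma$ \cite{Mu2}. In both cases
$(C,p)\mapsto(\Sigma,p)$ defines a rational map $\Phi$ from $\mm_{i,1}$ to a projective
model of the space of isomorphism classes of pointed surfaces (compare \cite{J2} and
\cite[\S6]{FP}). Let $E$ be the pullback of a general hyperplane section. Its coefficient
$b$ is positive, because $\Phi$ is not constant on $C$.

The triples $(\Sigma,p,C)$ form a $\PP^{14}$-bundle, respectively a $\PP^{10}$-bundle,
$\mathcal P$, whose moduli map to $\mm_{i,1}$ is dominant and generically finite. On a
general line $B$ in a general fibre, the degrees of $(\lambda,\delta_0,\psi)$ are
$(6,47,1)$, respectively $(12,84,1)$, and $B$ misses $\sep$. Thus $K_{\mm_{i,1}}\cdot B$
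equals $-15$, respectively $-11$, which is $K_{\mathcal P}\cdot B$. So the moduli map is
\'etale along $B$. It follows that $\Phi$ is regular along the image of $B$ and contracts
it. Hence $E\cdot B=0$, which is the required equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
Put $j=g-i\geq i$. By (\ref{slopes}) we have $t_j\leq t_i=\sigma_i$, and the inequality is
strict if $j>i$ and $i\neq10$. So $(\sigma_i,1,0)$ is effective in genera $i$ and $j$.

For $i\neq10$, add large multiples of this triple to the one in Lemma \ref{equality}. We
find that $(\sigma_i-u/y_i,1,u)$ is effective in genus $i$ for all small rational $u\geq0$.
It is also effective in genus $j$, since either $j=i$ or $t_j<\sigma_i$.

Apply Theorem \ref{main} to each of these triples. By Theorem \ref{ineq}, the normalized
triples of the resulting divisors converge to the given one as $\epsilon\to0$. So all the
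given triples lie in $\mathbb E_{g,i}$.
\end{proof}

\subsection*{\bf The coefficient $b_{10}$ and further remarks}

\begin{proof}[Proof of Corollary \ref{answer}]
The linear form $b_{10}-78b_0+11a$ takes the value $-1$ at $(7,1,0)\in\mathbb E_{g,10}$. So
it is negative on some interior divisor, and hence on one of its components. For the second
assertion, note that $\frac{96}{5}(7b_0-a)\geq78b_0-11a$ exactly when $41a\leq282b_0$.
\end{proof}

\begin{remark}
For $23\leq i\leq g/2$, the triple $(13/2,1,0)$ is effective in genera $i$ and $g-i$. So for
every $\epsilon>0$ there are interior divisors with $a/b_0<13/2+\epsilon$ and
$b_i/b_0<\epsilon$. Thus for $g\geq46$, no condition $a/b_0\leq s$ with $s>13/2$ implies
that the slope $a/\min_i b_i$ is computed by $b_0$.
\end{remark}

\begin{question}
Does Theorem \ref{main} hold for all $u\geq0$ and all $s$ greater than the slope of $\mm_g$?
\end{question}

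\end{document}
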